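\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{The optimal cost of variance reduction for Stochastic Gradient MCMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many single-observation gradients are needed to compute a posterior expectation. The potential is a strongly convex average of $K$ smooth functions on $\rset^d$, with condition number $\kappa$. We construct a stochastic gradient Langevin method which, after polylogarithmically many passes over the data, produces independent high-accuracy draws at a cost of $\kappa\sqrt d+\kappa^2$ component gradients each, up to logarithms and an arbitrarily small power of $d$ in the second term. Earlier bounds give $\kappa^2d$ or $\kappa\sqrt{Kd}$. We also prove that any algorithm, whatever its control variates, needs $K+\min\{K,\kappa\sqrt d+\kappa^2\}\eps^{-2}$ evaluations, up to logarithms, to integrate bounded Lipschitz functions with error $\eps$. Thus an effective sample can cost much less than one pass exactly when $K\gg\kappa\sqrt d+\kappa^2$, and throughout this regime our method is optimal, up to the factors above, in all four parameters.
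\end{abstract}

\section{Introduction}
Consider the problem of computing $\pi(f)=\int f(\theta)\,\pi(\rmd\theta)$ for a distribution on $\rset^d$ of the form
\begin{equation}\label{eq:target}
\pi(\theta)\propto \rme^{-U(\theta)},\qquad U=K^{-1}\sum\nolimits_{i=1}^K U_i .
\end{equation}
A posterior based on $K$ observations has this form, with $U_i$ equal to the negative log-prior plus $K$ times the $i$-th negative log-likelihood. Gradient-based samplers approximate the Langevin diffusion
\begin{equation}\label{eq:LD}
\rmd Y_t=-\nabla U(Y_t)\,\rmd t+\sqrt2\,\rmd W_t .
\end{equation}
One evaluation of $\nabla U$ takes a pass over the data, so Stochastic Gradient Langevin Dynamics (SGLD, \cite{WT}) estimates it from a minibatch. The resulting noise has led to two kinds of variance reduction. The first subtracts stored gradients from the estimate, as in SAGA-LD, SVRG-LD and SGLD-FP; see \cite{Dubey}, \cite{Chatterji}, \cite{Baker}, and \cite{Brosse}. The second subtracts a control variate from $f$. Belomestny, Iosipoi, Moulines, Naumov and Samsonov \cite{BIMNS} combine the two, and learn the control variate with the smallest asymptotic variance in a given class. All these methods aim to lower the cost of an effective sample. It is natural to ask how low this cost can be.

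Suppose that each $\nabla U_i$ is $L$-Lipschitz and that $U$ is $\mu$-strongly convex, and set $\kappa=L/\mu$. Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR}, improving on \cite{LST}, draw one high-accuracy sample with $\widetilde O(K+\kappa\sqrt{Kd})$ component gradients, and they ask for the optimal finite-sum complexity. They also obtain $\widetilde O(\kappa\sqrt d+\sigma^2/\mu)$ for light-tailed gradient noise of size $\sigma$. The SGLD-FP estimate has $\sigma^2\asymp L^2d/\mu$ at a typical point, which corresponds to a cost of $\kappa^2d$ per draw. With full gradients, $K\kappa(d\kappa)^{o(1)}$ is achievable at fixed accuracy \cite{OpenAI,Guo}. On the negative side, \cite{Nagapetyan} and \cite{JPS} study particular families of subsampling chains, while \cite{CBL}, \cite{CCDR} and \cite{OW} study oracles with externally imposed noise. These lower bounds do not cover general algorithms, which may store gradients, revisit components and learn from the past.

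We show that, when $K\ge\kappa\sqrt d+\kappa^2$, the optimal cost of computing $\pi(f)$ with error $\eps$ is
\begin{equation}\label{eq:rate}
K+\bigl(\kappa\sqrt d+\kappa^2\bigr)\,\eps^{-2}.
\end{equation}
The upper and lower bounds agree up to logarithms if $\kappa\le d^{1/2-c}$ for a fixed $c>0$, and up to a further, arbitrarily small power of $d$ in general. For smaller $K$, every effective sample costs essentially a full pass.

The exponent $1/2$ has a simple origin. For $\mu=1$, the covariance of the SGLD-FP noise has trace of order $\kappa^2d$. Removing its $b$ leading directions leaves an operator norm of $\kappa^2d/b$. We show that these directions can be removed with about $b$ queries, by \emph{regressing} the current gradients on stored ones. We then show that the remaining noise can be absorbed into the Brownian motion, at a cost governed by its operator norm. The two costs balance at $b=\kappa\sqrt d$.

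Several ingredients have precedents. Gradient noise is offset against injected noise in \cite{AKW} and \cite{DNR}. Our absorption step uses the Poisson auxiliary variables of \cite{ZDS}, which are related to the Poisson estimators used in \cite{CCDR}. Nested reference points appear in \cite{ZXG}, and similarity between observations is exploited in \cite{Quiroz} and \cite{CB}. The main new ingredients are the regression control variate, a matrix inequality which shows that it works for \emph{every} smooth finite sum, and the lower bound.

The method is described in Section~\ref{sec:method} and analyzed in Section~\ref{sec:theory}. In Section~\ref{sec:appl} we apply it to posterior expectations and prove its optimality. Longer proofs are collected in Appendix~\ref{sec:proofs}.

\paragraph{Notations}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. A \emph{table} is a family $\xi=(\xi_i)_{i=1}^K$ of vectors. We identify it with the matrix whose rows are $\xi_i^\top/\sqrt K$, so that $\xi^\top\xi=K^{-1}\sum_i\xi_i\xi_i^\top$. We set $\bar\xi=K^{-1}\sum_i\xi_i$ and $|\xi|_\infty=\max_i|\xi_i|$. A \emph{minibatch of size} $n>0$ contains $M_i$ copies of the index $i$, where the $M_i$ are independent Poisson variables with mean $n/K$; we allow $n<1$. The projection onto the centered ball of radius $\sigma$ is $\operatorname{clip}_\sigma$. The letters $c,C$ denote positive absolute constants, and $C_r$ depends only on $r$; their values may change from line to line.

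\section{Regression Control Variates}
\subsection{Method}\label{sec:method}
We work under the following assumption. The components need not be convex.
\begin{description}
\item[(FS)] 1) Each $U_i$ has an $L$-Lipschitz gradient. 2) $U$ is $\mu$-strongly convex. 3) The minimizer of $U$ has norm at most $\sqrt{d/\mu}$.
\end{description}
The last condition says that a rough estimate of the mode has been taken as the origin. After rescaling we may assume, in this section, that $\mu=1$ and $L=\kappa$.

Fix an integer $r\ge1$, a number of draws $N$ and an accuracy $\delta\in(0,1)$. Let $\ell=\lceil C_r\log(2KNd\kappa/\delta)\rceil$ with $C_r$ large enough, and set
\begin{equation}\label{eq:param}
\begin{gathered}
\lambda=\kappa\sqrt d+\kappa^2d^{1/r},\qquad A=\ell^{2r},\qquad T=A^2\ell^2,\qquad \Lambda=A^2\ell^4\lambda,\\
\gamma=2^{-\ell},\qquad \varsigma^2=2/(\ell+1),\qquad \sigma_j=\kappa\ell\sqrt{2^{-j}d}.
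\end{gathered}
\end{equation}

A \emph{run} starts at $\theta_0=0$ and moves with step size $\gamma$ until time $\ell$. For each level $j=0,\dots,\ell$, time is divided into \emph{blocks} of length $2^{-j}$. Let $t_j$ be the start of the level-$j$ block containing $t$. With the convention $\theta_{t_{-1}}=0$,
\begin{equation}\label{eq:telescope}
\nabla U(\theta_t)=\nabla U(0)+\sum\nolimits_{j=0}^\ell\bar\xi^{\,j},\qquad
\xi^j_i=\nabla U_i(\theta_{t_j})-\nabla U_i(\theta_{t_{j-1}}),
\end{equation}
at every grid time $t$. The table $\xi^j$ is constant on a block, and reading one of its rows costs two queries. The run also has a stored table $\zeta^j$ for each level, whose rows are free. SGLD-FP and SAGA-LD subtract a stored row from the current one. We subtract $\widehat V^\top\zeta_i^j$ instead, where the matrix $\widehat V$ is common to all observations and is refitted on every block.

The residual is handled by Algorithm~\ref{alg:absorb}, which draws from $\mathcal N(\bar g,\Id)$ without computing $\bar g$. It uses a fixed smooth function $\phi$ with $|\phi|\le1/2$, $|\phi'|\le1$, $|\phi''|\le C$, and $\phi(t)=t$ for $|t|\le1/4$.

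\begin{algorithm}[ht]
\caption{$\mathsf{Absorb}(g,n)$}\label{alg:absorb}
\textbf{1.} Draw a minibatch of size $n$. Set $\widehat g=n^{-1}\sum_iM_ig_i$, $\phi_i(x)=\phi(\ps{g_i}{x-\widehat g}/n)$ and $x=0$.

\textbf{2.} Draw a minibatch of size $3n/2$ and keep each copy of $i$ with probability $\frac23(1+\phi_i(x))$. Let $M_i$ be the number of copies kept.

\textbf{3.} Redraw $x$ from the density proportional to $\rme^{-|x|^2/2}\prod_i(1+\phi_i(x))^{M_i}$. This uses no new rows.

\textbf{Output:} $x$, after Steps 2 and 3 have been performed $20\ell$ times.
\end{algorithm}

\begin{algorithm}[ht]
\caption{One run of SGLD with regression control variates}\label{alg:run}
\textbf{Input:} $\nabla U(0)$ and stored tables $\zeta^0,\dots,\zeta^\ell$ with $|\zeta^j|_\infty\le\sigma_j$.

At the start of each level-$j$ block, put $s=2^{-j}$, $n=s\Lambda$, $\xi=\xi^j$, $\zeta=\zeta^j$, and perform Steps 1--3.

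\textbf{1.} Draw a minibatch of size $n$. Let $\widehat V$ minimize $n^{-1}\sum_iM_i|\xi_i-V^\top\zeta_i|^2+\lambda\|V\|_F^2$, and define $b_i=\operatorname{clip}_{6A\sigma_j}(\xi_i-\widehat V^\top\zeta_i)$.

\textbf{2.} Draw another minibatch of size $n$. Let $\Pi$ project onto the eigenvectors of $n^{-1}\sum_iM'_ib_ib_i^\top$ with eigenvalue at least $432A^2\lambda$. Define $g_i=(\Id-\Pi)b_i$ and $h_i=\xi_i-\widehat V^\top\zeta_i-g_i$.

\textbf{3.} Let $B$ be a Brownian bridge on the block, with variance parameter $\varsigma^2$, from $0$ to $\varsigma\sqrt s\,\mathsf{Absorb}(-g\sqrt s/\varsigma,\,n)$.

\textbf{4.} At each grid time $t$, draw minibatches $M^0,\dots,M^\ell$ of size $\gamma\Lambda$. With the superscript $j$ referring to the current level-$j$ block, set
\[
\theta_{t+\gamma}=\theta_t-\gamma\nabla U(0)+\sum_{j=0}^\ell\Bigl(B^j_{t+\gamma}-B^j_t-\gamma(\widehat V^j)^\top\bar\zeta^{\,j}-\Lambda^{-1}\sum_iM_i^jh_i^j\Bigr).
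\]
\end{algorithm}

One run is summarized in Algorithm~\ref{alg:run}. The rows of $b$, $g$ and $h$ are evaluated only for indices that appear in a minibatch. Most minibatches at fine levels are empty, so each level has the same query cost per unit of time.

The stored tables are learned in $\ell$ rounds, starting from $\zeta^j=0$. A round performs $T$ independent runs $\theta^{(1)},\dots,\theta^{(T)}$ and then replaces the stored rows by the following vectors of $\rset^{Td}$:
\begin{equation}\label{eq:store}
\zeta_i^j=\operatorname{clip}_{\sigma_j}\Bigl(T^{-1/2}\bigl(\nabla U_i(\theta^{(q)}_\ell)-\nabla U_i(\theta^{(q)}_{\ell-2^{-j}})\bigr)_{q=1}^T\Bigr).
\end{equation}
For $j=0$ the second gradient is $\nabla U_i(0)$. After the last round we perform $N$ independent runs. From each we output $\theta_\ell+\rme^{-\ell/12}Z$, where $Z$ is a fresh standard Gaussian vector.

\subsection{Theoretical analysis}\label{sec:theory}
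An event is called \emph{negligible} if its probability is at most $C\rme^{-4\ell}$. The regression step rests on the following inequality, in which the rows may be arbitrarily dependent.

\begin{proposition}\label{prop:matrix}
Let each row $\xi_i$ of a table be an $a$-Lipschitz function of the same standard Gaussian vector, and let $\E\|\xi\|_F^2\le\sigma^2$ with $\sigma\ge a$. Then, for any integer $r\ge1$ and any $K\times K$ matrix $Q$ with $\|Q\|\le1$,
\[
\E\|Q\xi\|\le C_r\log^{3(r-1)/2}(\rme K\sigma/a)\Bigl(\bigl\|Q\,\E[\xi\xi^\top]\,Q^\top\bigr\|^{1/2}+a(\sigma/a)^{1/r}\Bigr).
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:matrix}.\end{proof}

It follows that such a table is nearly a linear image of a few copies of itself.

\begin{corollary}\label{cor:factor}
Let $\xi$ be an $L^2$-limit of tables whose rows are $3\kappa$-Lipschitz functions of a standard Gaussian vector, and let $\E\|\xi\|_F^2\le4\kappa^2d$. Let $\xi^{(1)},\dots,\xi^{(T)}$ be mutually independent tables with the law of $\xi$, and set $\zeta_i=T^{-1/2}(\xi_i^{(q)})_{q=1}^T$. Then, outside a negligible event,
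\[
\xi=\zeta V+R\quad\text{with}\quad\|V\|\le A,\qquad\|R\|\le A\sqrt\lambda .
\]
\end{corollary}
\begin{proof}
Let $Q=(\E[\xi\xi^\top]+\lambda\Id)^{-1/2}$. Apply Proposition~\ref{prop:matrix} with the contraction $\sqrt\lambda Q$, $a=3\kappa$ and $\sigma=a\sqrt d$ to the approximating tables. Gaussian concentration and a passage to the limit give $\Pb(\|Q\xi\|>A/4+3t)\le\rme^{-t^2/2}$. Hence the independent positive semidefinite matrices
\[
Q\bigl(\xi^{(q)}\xi^{(q)\top}\mathbf 1\{\|Q\xi^{(q)}\|\le A/2\}+\lambda\Id\bigr)Q
\]
have norm at most $A^2$ and mean at least $\frac34\Id$. By the matrix Chernoff inequality \cite{Tropp}, their average is at least $\frac14\Id$ except with probability $K\rme^{-cT/A^2}$. So, outside a negligible event, $\xi\xi^\top\preceq\frac14A^2Q^{-2}\preceq A^2H$, where $H=\zeta\zeta^\top+\lambda\Id$. Take $V=\zeta^\top H^{-1}\xi$ and $R=\lambda H^{-1}\xi$.
\end{proof}

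The cost of absorption is linear, not quadratic, in the size of the rows.

\begin{proposition}\label{prop:absorb}
Let $|g|_\infty\le\sigma\le\rme^\ell$, $\|g\|\le\nu$ and $n\ge C\ell(\sigma+\nu^2)$. Then the law of $\mathsf{Absorb}(g,n)$ is within $\rme^{-4\ell}$ of $\mathcal N(\bar g,\Id)$ in total variation.
\end{proposition}
\begin{proof}See Appendix~\ref{app:absorb}.\end{proof}

Corollary~\ref{cor:factor} applies at stationarity. Away from it the regression is imperfect, and its error is carried by the ordinary stochastic gradient term $h$. We show that this error contracts from one round to the next, so no warm start is needed.

\begin{theorem}\label{th:main}
Assume {\rm(FS)}. For any integers $r,N\ge1$ and any $\delta\in(0,1)$, the method of Section~\ref{sec:method}, stopped if it exceeds
\[
\ell^{8r+11}\Bigl(K+N\bigl(\kappa\sqrt d+\kappa^2d^{1/r}\bigr)\Bigr)
\]
component gradient evaluations, returns $N$ points whose joint law is within $\delta$ of $\pi^{\otimes N}$ in total variation.
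\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

Already for $N=1$ this gives a high-accuracy sample in $\widetilde O(K)$ queries once $K\ge\kappa\sqrt d+\kappa^2d^{1/r}$. The finite-sum bound of \cite{CCDR} needs $K\ge\kappa^2d$ for this conclusion.

\section{Applications}\label{sec:appl}
\subsection{Posterior expectations}
Since the draws are almost independent, the asymptotic variance in \cite{BIMNS} is replaced by $\Var_\pi(f)$, and the discretization bias is absorbed in $\delta$.

\begin{corollary}\label{cor:upper}
Assume {\rm(FS)}, and let $\Var_\pi(f)\le1$ and $\eps\in(0,1)$. For any fixed $r$, one can estimate $\pi(f)$ with error at most $\eps$, with probability at least $3/4$, from $\lceil9\eps^{-2}\rceil$ values of $f$ and $\widetilde O\bigl(K+(\kappa\sqrt d+\kappa^2d^{1/r})\eps^{-2}\bigr)$ component gradients.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} with $N=\lceil9\eps^{-2}\rceil$ and $\delta=1/8$, average $f$ over the draws, and use Chebyshev's inequality.
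\end{proof}

\subsection{Optimality among all methods}
Consider arbitrary randomized adaptive algorithms with unlimited memory and computation. A query returns either $(U_i(\theta),\nabla U_i(\theta))$ or $f(\theta)$, for an index and a point chosen by the algorithm. This model includes SGLD-FP, SAGA-LD, subsampled piecewise deterministic samplers, and the learned Stein control variates of \cite{BIMNS}. Let $\Cost(\eps)$ be the least number of queries with which one can estimate $\pi(f)$ to within $\eps$, with probability at least $3/4$, for all $(U_i)$ satisfying (FS) and all $\sqrt\mu$-Lipschitz $f$ with $|f|\le1$.

\begin{theorem}\label{th:lower}
Let $\kappa\ge4$, $\eps\le1/10$, $\ell=\log(Kd\kappa/\eps)$ and $d\ge C\ell$. Then
\[
\Cost(\eps)\ge cK+c\,\ell^{-C}\min\bigl\{K,\ \kappa\sqrt d+\kappa^2\bigr\}\,\eps^{-2}.
\]
The same bound holds for the number of component queries needed to produce $N=\lceil9\eps^{-2}\rceil$ points whose joint law is within $1/8$ of $\pi^{\otimes N}$ in total variation.
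\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

Corollary~\ref{cor:upper} and Theorem~\ref{th:lower} together prove \eqref{eq:rate}.

\paragraph{Discussion}
Theorem~\ref{th:lower} allows $\eps$ to be any inverse polynomial in $K$, $d$ and $\kappa$. Hence no polynomial amount of training lowers the cost per effective sample. By \cite[Theorem~1]{Guo}, a draw with total variation error $\delta$ costs $O_\nu(\kappa(\kappa d/\delta)^\nu)$ full gradients under (FS), for every $\nu>0$. For bounded $\kappa\ge4$ we therefore know the cost for every $K$: up to logarithms and a factor $(d/\eps)^\nu$, it equals
\[
K+\min\{K,\sqrt d\}\,\eps^{-2}.
\]
For $\kappa=4$ the hard instances have convex components, so the threshold $K=\sqrt d$ persists under the convexity assumption of \cite{BIMNS}.

The results have three limitations. They count evaluations only: the logarithmic factors are large, and we make no claim about arithmetic cost or practical performance. For integration, the term $\kappa\sqrt d$ in the lower bound uses an integrand known only through its values, while the other two terms hold for one fixed integrand. Finally, the optimal dependence on $\kappa$ remains open when $K<\kappa\sqrt d+\kappa^2$, and also when all components are required to be convex.

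\appendix
\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:matrix}}\label{app:matrix}
We use Gaussian interpolation as in \cite{Pisier}, and iterate a matrix Khintchine inequality in the spirit of \cite{HP}. By mollification we may assume that all functions are smooth, with derivatives of polynomial growth. Let $X(\omega)$ be a matrix with $K$ rows, where $\omega$ is a standard Gaussian vector. Let $D_X(\omega)$ be the least number such that, for all scalars $(z_k)$ and all vectors $(v_k)$ in $\rset^K$,
\begin{equation}\label{eq:DX}
\Bigl\|\sum\nolimits_kz_k\partial_kX\Bigr\|_F\le D_X|z|,\qquad
\Bigl|\sum\nolimits_k\partial_kX^\top v_k\Bigr|\le D_X|v|,
\end{equation}
where $|v|^2=\sum_k|v_k|^2$. By duality, the second condition says that $\sum_k|\partial_kXw|^2\le D_X^2|w|^2$ for all $w$. In particular $D_{Q\xi}\le a$. We write $[Z]_p=(\E|Z|^p)^{1/p}$.

\begin{lemma}\label{lem:step}
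Let $4\le p\le2^{r+1}$ and $a\le\min\{b,\sigma_0\}$. Assume that $[D_X]_p\le a$, $[\|X\|_F]_p\le\sigma_0$, $\|\E XX^\top\|\le b^2$ and $m:=\E\|X\|\ge2b$. Then there is a matrix function $X'$ with $K$ rows such that
\[
[D_{X'}]_{p/2}\le a,\quad \|\E X'X'^\top\|\le b^2,\quad [\|X'\|_F]_{p/2}\le\frac am\,[\|X\|_F]_p,\quad \E\|X'\|\ge\frac{m}{C_r\log^{3/2}(\rme K\sigma_0/a)}.
\]
\end{lemma}
\begin{proof}
Since $|\nabla\|X\||\le D_X$, the Gaussian Poincar\'e inequality in $L^p$ \cite{Pisier} gives $[\|X\|-m]_p\le C_ra$. In particular $[\|X\|]_p\le C_rm$. Put $G=XX^\top$. Let $z$ be an independent copy of $\omega$, and set $\omega_\alpha=\omega\cos\alpha+z\sin\alpha$ and $P_\alpha F(\omega)=\E_zF(\omega_\alpha)$. Define
\[
B_k=\E_z[z_kG(\omega_\alpha)]=\sin\alpha\,P_\alpha\partial_kG,\qquad X_\alpha=(B_1\,|\,B_2\,|\cdots).
\]

\emph{Size of $X_\alpha$.} Bessel's inequality gives $X_\alpha X_\alpha^\top=\sum_kB_k^2\preceq P_\alpha(G^2)$. Splitting according to whether $\|X\|\le2m$, we get
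\begin{equation}\label{eq:m1}
\|\E X_\alpha X_\alpha^\top\|\le4m^2b^2+16\,\E\bigl|\|X\|-m\bigr|^4\le C_rm^2b^2 .
\end{equation}
The dual form of \eqref{eq:DX}, applied to each row of $X$, gives $\sum_k\|\partial_kG\|_F^2\le4D_X^2\|X\|_F^2$. Hence
\begin{equation}\label{eq:m2}
[\|X_\alpha\|_F]_{p/2}\le2a\,[\|X\|_F]_p\sin\alpha .
\end{equation}

\emph{Derivatives of $X_\alpha$.} We claim that
\begin{equation}\label{eq:m3}
D_{X_\alpha}\le2\bigl(P_\alpha(\|X\|^2D_X^2)\bigr)^{1/2}+2P_\alpha(D_X^2),\qquad\text{so that}\quad[D_{X_\alpha}]_{p/2}\le C_rma .
\end{equation}
We have $\partial_lB_k=\cos\alpha\,\E_z[z_k\partial_lG(\omega_\alpha)]$. The first condition in \eqref{eq:DX} follows from Bessel's inequality, because a unit directional derivative of $G$ has Frobenius norm at most $2\|X\|D_X$. For the second, fix families $v,w$ with $|v|=|w|=1$. Put $x_k=X^\top w_k$ and $y_l=X^\top v_l$, evaluated at $\omega_\alpha$. We must bound
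\[
\sum_{k,l}\E_z[z_kw_k^\top\partial_lG\,v_l]=\E_z\Bigl\langle\sum_kz_kx_k,\sum_l\partial_ly_l\Bigr\rangle+\sum_{k,l}\E_z\bigl[z_k\ps{\partial_lx_k}{y_l}\bigr].
\]
Integrating by parts in $z_k$ and then back in $z_l$, we see that the last sum equals
\[
\E_z\Bigl\langle\sum_k\partial_kx_k,\sum_lz_ly_l\Bigr\rangle+\sin\alpha\,\E_z\Bigl[\sum_{k,l}\ps{\partial_lx_k}{\partial_ky_l}-\Bigl\langle\sum_k\partial_kx_k,\sum_l\partial_ly_l\Bigr\rangle\Bigr].
\]
The vectors $\sum_k\partial_kx_k$ and $\sum_l\partial_ly_l$ have norm at most $D_X$. Also $|\sum_kz_kx_k|\le\|X\||\sum_kz_kw_k|$ with $\E_z|\sum_kz_kw_k|^2=1$, and likewise for $y$. Finally, let $J_i$ be the Jacobian of the $i$-th row of $X$, and put $v^{i}=(v_{li})_l$ and $w^{i}=(w_{ki})_k$. By Cauchy--Schwarz and the first condition in \eqref{eq:DX},
\[
\Bigl|\sum_{k,l}\ps{\partial_lx_k}{\partial_ky_l}\Bigr|=\Bigl|\sum_{i,j}\ps{J_iv^{j}}{J_jw^{i}}\Bigr|\le D_X^2 .
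\]
This proves \eqref{eq:m3}.

\emph{Choice of $\alpha$.} The vector $z'=z\cos\alpha-\omega\sin\alpha$ is standard Gaussian and independent of $\omega_\alpha$. Differentiating $P_\alpha^2G$ in $\alpha$ and using $\partial_kP_\alpha G=B_k\cot\alpha$, we find
\[
G-\E G=-2\int_0^{\pi/2}\E_z\Bigl[\sum\nolimits_kz'_kB_k(\omega_\alpha)\Bigr]\cot\alpha\,\rmd\alpha .
\]
For fixed symmetric $K\times K$ matrices, $\E\|\sum_kz'_kB_k\|\le\sqrt{2\log 2K}\,\|\sum_kB_k^2\|^{1/2}$; see \cite{Tropp}. Therefore
\[
\tfrac34m^2\le\E\|G-\E G\|\le2\sqrt{2\log2K}\int_0^{\pi/2}\E\|X_\alpha\|\cot\alpha\,\rmd\alpha .
\]
By \eqref{eq:m2}, the angles below $ca/(\sigma_0\sqrt{\log2K})$ contribute at most $a^2/4\le m^2/4$. So some $\alpha$ satisfies $\E\|X_\alpha\|\ge cm^2/\log^{3/2}(\rme K\sigma_0/a)$. In view of \eqref{eq:m1}--\eqref{eq:m3}, we can take $X'=X_\alpha/(C_rm)$.
\end{proof}

Now start from $X=Q\xi$ and $p=2^{r+1}$. Gaussian concentration gives $[\|X\|_F]_p\le\sigma_0:=C_r\sigma$. Put $b=\max\{a,\|\E XX^\top\|^{1/2}\}$ and $\Theta=2b+a(\sigma_0/a)^{1/r}$, and let $F\ge1$ be the denominator in the last bound of Lemma~\ref{lem:step}. Suppose that $\E\|X\|>F^{r-1}\Theta$. Then the lemma can be applied $r-1$ times, each time with $m>\Theta$. The final matrix $X^*$ satisfies
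\[
\Theta<\E\|X^*\|\le\E\|X^*\|_F\le\sigma_0(a/\Theta)^{r-1}\le\Theta,
\]
a contradiction. Hence $\E\|X\|\le F^{r-1}\Theta$, which is the claim. \qed

\subsection{Proof of Proposition~\ref{prop:absorb}}\label{app:absorb}
The centered Poisson sum $\ps{g_i}{\widehat g-\bar g}$ has variance at most $\sigma^2\nu^2/n$ and jumps of size at most $\sigma^2/n$. By Bernstein's inequality, $\max_i|\ps{g_i}{\widehat g-\bar g}|\le\sigma$ except with probability $\rme^{-5\ell}$. Fix such a $\widehat g$.

Let $q(x)\propto\exp\bigl(-|x|^2/2+\frac nK\sum_i\phi_i(x)\bigr)$. Let $p_x$ be the law of independent Poisson variables with means $\frac nK(1+\phi_i(x))$. Steps 2 and 3 are the Gibbs sampler for $q(x)p_x(M)$. The Hessian of $\frac nK\sum_i\phi_i$ has norm at most $C\nu^2/n\le1/2$, so $q$ is $1/2$-strongly log-concave. It therefore satisfies, for every law $\rho$ (see \cite{BGL}),
\begin{equation}\label{eq:T2}
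W_2^2(\rho,q)\le4\KL(\rho|q),\qquad\KL(\rho|q)\le\E_\rho|\nabla\log(\rho/q)|^2 .
\end{equation}
The divergence between Poisson laws with means $u$ and $v$ is at most $(u-v)^2/v$. Hence
\[
\KL(p_x|p_{x'})\le\frac{2n}K\sum\nolimits_i\bigl(\phi_i(x)-\phi_i(x')\bigr)^2\le\frac{2\nu^2}n|x-x'|^2 .
\]
Suppose one sweep maps $\rho$ to $\rho'$. Joint convexity of the divergence, data processing and \eqref{eq:T2} give
\[
\KL(\rho'|q)\le(2\nu^2/n)\,W_2^2(\rho,q)\le\rme^{-1}\KL(\rho|q).
\]
As $W_2^2(\delta_0,q)\le C(d+\sigma^2)$, the divergence after $20\ell$ sweeps is at most $\rme^{-10\ell}$.

Next take $\rho=\mathcal N(\bar g,\Id)$. Under $\rho$, the variable $\ps{g_i}{x-\widehat g}$ is Gaussian, with mean and standard deviation at most $\sigma$ in absolute value. It therefore leaves $[-n/4,n/4]$ with probability at most $\rme^{-\ell^2}$. By \eqref{eq:T2},
\[
\KL(\rho|q)\le\E_\rho\Bigl|K^{-1}\sum\nolimits_i\bigl(1-\phi'(\ps{g_i}{x-\widehat g}/n)\bigr)g_i\Bigr|^2\le4\sigma^2\rme^{-\ell^2}.
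\]
Pinsker's inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}
We begin with the analysis of one block of level $j$. Write $\sigma=\sigma_j$.

\begin{lemma}\label{lem:block}
Let $\xi=\zeta V+R+e$ be deterministic, with $|\zeta|_\infty\le\sigma$, $\|V\|\le A$, $\|R\|\le A\sqrt\lambda$ and $|R|_\infty\le2A\sigma$. There is an event $\Omega$, determined by the minibatches in Steps 1 and 2 of Algorithm~\ref{alg:run} and with negligible complement, on which $|g|_\infty\le6A\sigma$ and $\|g\|\le30A\sqrt\lambda$. Moreover, $\E[\|h\|_F^2\mathbf 1_\Omega]\le C\|e\|_F^2$.
\end{lemma}
\begin{proof}
To a minibatch associate $S=\operatorname{diag}(\sqrt{KM_i/n})$, so that $\E S^2=\Id$. Since $\lambda^2\ge\kappa^2d$, we have $n\ge C\ell\sigma^2/\lambda$. Let $F$ be a fixed table with $|F|_\infty\le k\sigma$. Apply the matrix Bernstein inequality \cite{Tropp} after conjugating by $(F^\top F+k^2\lambda\Id)^{-1/2}$; it extends to Poisson sums by binomial approximation. Outside a negligible event, we get
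\begin{equation}\label{eq:chernoff}
F^\top S^2F\preceq2F^\top F+k^2\lambda\Id,\qquad F^\top F\preceq2F^\top S^2F+k^2\lambda\Id .
\end{equation}

Assume \eqref{eq:chernoff} for the first minibatch and $F=\zeta,R$. Put $H=\zeta^\top S^2\zeta+\lambda\Id$ and $J=H^{-1}\zeta^\top S$, so that $\widehat V=JS\xi$. Then
\[
\|\zeta H^{-1/2}\|\le\sqrt2,\qquad\|J\|\le\lambda^{-1/2},\qquad\|\zeta J\|\le\sqrt2,\qquad\|SR\|\le A\sqrt{6\lambda}.
\]
We have $\xi-\zeta\widehat V=R'+e'$, where
\[
R'=R+\zeta(\lambda H^{-1}V-JSR),\qquad e'=e-\zeta JSe .
\]
The bounds above give $|R'|_\infty\le6A\sigma$, $\|R'\|\le6A\sqrt\lambda$ and $\|e'\|_F\le\|e\|_F+\sqrt2\|Se\|_F$. The rows of $R'$ lie in the clipping ball. Hence both $\|b-R'\|_F$ and $\|\xi-\zeta\widehat V-b\|_F$ are at most $\|e'\|_F$.

Assume also \eqref{eq:chernoff} for the second minibatch $S'$ and $F=b,R'$, with $k=6A$. These four conditions define $\Omega$. The threshold in Step 2 is $12k^2\lambda$. Thus $\|g\|^2\le25k^2\lambda$ and $\|b\Pi\|_F^2\le3\|S'b\Pi\|_F^2$. Furthermore,
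\[
\|S'R'\Pi\|_F^2\le3k^2\lambda\operatorname{rank}\Pi\le\tfrac14\|S'b\Pi\|_F^2 ,
\]
so the triangle inequality gives $\|S'b\Pi\|_F\le2\|S'(b-R')\|_F$. Since $h=(\xi-\zeta\widehat V-b)+b\Pi$, it remains to take expectations over $S'$ and then over $S$.
\end{proof}

\emph{1. Reference diffusions.} Attach to each run an independent point $Y_0\sim\pi$ and independent standard Brownian motions $W^0,\dots,W^\ell$. Let $Y$ solve \eqref{eq:LD} with $\sqrt2\,W=\varsigma\sum_jW^j$. We regard the initial tables $\zeta^j=0$ as coming from $T$ runs with $\theta\equiv0$, each with its own diffusion.

The stationary diffusion is reversible. Subtracting the equation for its time reversal from \eqref{eq:LD} gives $Y_t-Y_{t-s}=(Z-Z')/\sqrt2$, where $Z$ and $Z'$ are both $\mathcal N(0,s\Id)$. So $\E|Y_t-Y_{t-s}|^2\le2sd$, and $|Y_t-Y_{t-s}|\le\ell\sqrt{sd}$ outside a negligible event. By (FS) and concentration for strongly log-concave laws, $\E|Y_t|^2\le4d$, $\E|Y_t|^4\le Cd^2$, and $|Y_t|\le\ell\sqrt d$ outside a negligible event.

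For a given block, let $\xi^\circ$ and $\zeta^\circ$ be the tables \eqref{eq:telescope} and \eqref{eq:store} computed from the reference diffusions, without clipping. If $t_j=t_{j-1}$, then $\xi=\xi^\circ=0$ and we take $V=R=e=0$. Otherwise, by stationarity, $\zeta^\circ$ is formed from $T$ independent tables with the law of $\xi^\circ$.

For $u\le1/\kappa$ the map $\theta\mapsto\theta-u\nabla U(\theta)$ is $(1-u)$-Lipschitz. Each iterate of the Euler scheme with step $u$ is therefore a Lipschitz function of its Gaussian inputs, with squared constant at most $2u\sum_{k\ge0}(1-u)^{2k}\le2$. The stationary diffusion can be realized as an $L^2$-limit of such schemes started in the remote past. So Corollary~\ref{cor:factor} applies to $\xi^\circ$.

Consequently, outside a negligible event, $\xi^\circ=\zeta^\circ V+R$ and $|\xi^\circ|_\infty,|\zeta^\circ|_\infty\le\sigma_j$. Then $V$ and $R$ satisfy the hypotheses of Lemma~\ref{lem:block}, and we put $e=\xi-\xi^\circ-(\zeta-\zeta^\circ)V$. On the exceptional event we put $V=R=0$ and $e=\xi$.

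Let $u_t=\E|\theta_t-Y_t|^2$ and $u_t^*=\max\{u_{t'}:t-1\le t'\le t\}$, over grid times. Let $\Delta$ be the value of $u^*_\ell$ in the previous round. Clipping does not increase the distance to a point of the ball. Hence every block containing $t$ satisfies
\begin{equation}\label{eq:e}
\E\|e\|_F^2\le C\kappa^2\bigl(u_t^*+A^2\Delta+d\,\rme^{-2\ell}\bigr).
\end{equation}

\emph{2. An idealized method.} On each block, replace Step 3 by $B_t=-(t-t_j)\bar g+\varsigma(W^j_t-W^j_{t_j})$. If $\Omega$ fails, set $\widehat V=0$, $h=0$ and $g=\xi$ on that block.

Order the blocks by their starting times. The table $g$ and the event $\Omega$ are independent of the increments of $W^j$ after $t_j$. So, given the past, the new $B$ is a Brownian bridge with an exactly Gaussian endpoint. On $\Omega$, the table passed to $\mathsf{Absorb}$ has rows of norm at most $CA\ell^{3/2}s\kappa\sqrt d$, and squared operator norm at most $CA^2\ell s\lambda$. Thus Proposition~\ref{prop:absorb} applies with $n=s\Lambda$. There are at most $\rme^{2\ell}$ blocks in all runs together. Coupling block by block, the true and idealized methods agree with probability at least $1-\rme^{-\ell}$. From now on $\theta$, $u_t$ and $\Delta$ refer to the idealized method, for which \eqref{eq:e} holds as well.

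\emph{3. Contraction.} By \eqref{eq:telescope},
\[
\theta_{t+\gamma}=\theta_t-\gamma\nabla U(\theta_t)+\sqrt2(W_{t+\gamma}-W_t)+m_t .
\]
Given the diffusions and all earlier minibatches, $m_t$ has mean zero and second moment $\gamma\Lambda^{-1}\sum_j\|h^j\|_F^2$. The diffusion satisfies the same recursion, with $m_t$ replaced by a term of second moment at most $\kappa^2d\gamma^3$. Put $\eta=\rme^{-\ell/3}$. Young's inequality, Lemma~\ref{lem:block}, \eqref{eq:e} and \eqref{eq:param} give
\begin{align*}
u_{t+\gamma}&\le(1+\gamma)\bigl((1-\gamma)^2u_t+\E|m_t|^2\bigr)+2\kappa^2d\gamma^2\\
&\le(1-\gamma)u_t+\gamma\bigl(u_t^*/8+\Delta/8+\eta\bigr).
\end{align*}
Since $u_0\le4d$, induction yields $u_t\le4d\,\rme^{-t/2}+\Delta/4+2\eta$. One round therefore replaces $\Delta$ by at most $\Delta/4+3\eta$. Initially $\Delta\le4d$, so the final $N$ runs satisfy $u_\ell\le5\eta$.

\emph{4. Accuracy.} The $N$ reference points $Y_\ell$ have law $\pi^{\otimes N}$. The laws of $(\theta_\ell+\eta^{1/4}Z)$ and $(Y_\ell+\eta^{1/4}Z)$, taken jointly over the $N$ runs, differ by at most $CN\eta^{1/4}$ in total variation. Smoothness gives $\KL(\pi|\pi(\cdot-z))\le\kappa|z|^2/2$. So the second of these laws is within $N\eta^{1/4}\sqrt{\kappa d}$ of $\pi^{\otimes N}$. Together with the coupling error, this is at most $\delta/2$.

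\emph{5. Cost.} Computing $\nabla U(0)$ and all stored tables takes at most $C\ell^2T$ passes. All minibatch sizes are deterministic, and they sum to at most $C\ell^3\Lambda$ per run. The total number of sampled indices is thus Poisson, with mean at most $C\ell^3\Lambda(N+\ell T)\le C\ell^{8r+10}N\lambda$. The stated budget is exceeded with probability at most $\rme^{-\ell}\le\delta/2$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}
Rescale so that $\mu=1/2$ and $L=\kappa/2$. Consider a successful algorithm with $n$ queries; we may assume $n\le K\eps^{-2}\le\rme^{2\ell}$. In each construction below we give two random instances, indexed by a sign $\pm$. With probability at least $0.95$, the instance is admissible and satisfies $\pm\pi(f)>\eps$. The sign of the output is then correct with probability at least $0.7$, so the two laws of the transcript differ by at least $0.4$ in total variation. To bound this distance from above we may fix the random seed of the algorithm.

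Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Given $m\le K$ functions $H_j$, assign $\lfloor K/m\rfloor$ indices to each $j$. For these indices set $U_i=|\theta|^2/2-KH_j/\lfloor K/m\rfloor$, and for the others set $U_i=|\theta|^2/2$. Then $U=|\theta|^2/2-\sum_jH_j$, and (FS) holds provided that
\begin{equation}\label{eq:adm}
\nabla H_j(0)=0,\qquad2m\|\nabla^2H_j\|\le\kappa/4,\qquad\Bigl\|\sum\nolimits_j\nabla^2H_j\Bigr\|\le1/2 .
\end{equation}

\medskip\noindent\emph{Statement 1: $n\ge cK$.} Let $f=\frac12\tanh\theta_1$. Let all $U_i$ equal $|\theta|^2/2$, except for one uniformly chosen component, which equals $|\theta|^2/2\mp K\theta_1$. Then $\theta_1\sim\mathcal N(\pm1,1)$ and $\pm\pi(f)>1/10$. The two transcripts agree unless that component is queried, which has probability at most $n/K$.

Statement 1 proves the theorem when $\eps\ge c\ell^{-C}$. We may therefore assume below that the parameters called $\alpha$ are smaller than any given constant.

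\medskip\noindent\emph{Statement 2: $n\ge c\ell^{-C}\min\{K,\kappa^2\}\eps^{-2}$.} Keep the same $f$. Let $m=\min\{K,\lfloor\kappa^2\rfloor\}$, $p=\lceil2\log_2(1/\eps)\rceil$ and $b=c\ell^{-4}$. For $v\in\{-1,1\}^p$, put $\psi_v=\prod_{k=1}^p\chi(pv_k\theta_{k+1})$. These functions live on different orthants, and their first two derivatives are at most $Cp^3$. Each equals one on a set of standard Gaussian measure at least $2^{-p}/4$. Set
\[
H_j=bm^{-1/2}\tanh(\theta_1)\sum\nolimits_vw_{jv}\psi_v,\qquad w_{jv}\sim\mathcal N(\pm\alpha/\sqrt m,1)\ \text{independent}.
\]
The sums $w_v=m^{-1/2}\sum_jw_{jv}$ are independent $\mathcal N(\pm\alpha,1)$. With probability $0.99$, all $w_{jv}$ and $w_v$ are at most $C\sqrt\ell$ in absolute value. Then \eqref{eq:adm} holds, and $\pi(f)$ equals $\sum_va(w_v)$ up to a factor in $[1/4,1]$, where
\[
a(w)=\E\bigl[\tanh(Z_1)\sinh\bigl(bw\,\psi_v(Z)\tanh Z_1\bigr)\bigr],\qquad Z\sim\mathcal N(0,\Id).
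\]
The function $a$ is odd, with $a'\ge cb2^{-p}$ and $|a(w)|\le2^{-p}\sinh(b|w|)$. So $\pm\sum_va(w_v)$ has mean at least $cb\alpha$ and variance at most $Cb^2\eps^2$. Taking $\alpha=C\eps/b$ gives $\pm\pi(f)>\eps$ with the required probability. A query depends on at most one $w_{jv}$. The divergence between the transcripts is thus at most $2n\alpha^2/m$, and Pinsker's inequality gives $n\ge cm\alpha^{-2}$.

\medskip\noindent\emph{Statement 3: $n\ge c\ell^{-C}\min\{K,\kappa\sqrt d,d\}\eps^{-2}$.} We build $m$ independent random fields, all of which are positive at a typical point of $\pi$. The integrand vanishes unless all are positive. Finding such a point takes about $m$ queries nearby, and its whole neighborhood is worth only one sample.

\emph{1. The fields.} Let $\Gamma$ be the standard Gaussian measure on $\rset^d$. For a unit vector $u$ and $\tau\ge2$, let $\mathcal C_\tau(u)=\{z:\ps zu\ge\tau\}$ and $p_\tau=\Gamma(\mathcal C_\tau(u))$. Let $\varphi^\tau_u(z)$ be $\chi(\tau(\ps zu-\tau))$, normalized to have unit norm in $L^2(\Gamma)$. Since $p_{\tau\pm1/\tau}\asymp p_\tau$, we have $\varphi_u^\tau\le Cp_\tau^{-1/2}$ and $\int\varphi_u^\tau\,\rmd\Gamma\asymp p_\tau^{1/2}$. For unit vectors $u\neq v$,
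\begin{equation}\label{eq:caps}
\int_{\mathcal C_\tau(v)}(\varphi_u^\tau)^2\,\rmd\Gamma\le C\rme^{-\tau^2|u-v|^2/8},\qquad
\Gamma\bigl(\mathcal C_\tau(v)\setminus\mathcal C_{\tau-1/\tau}(u)\bigr)\le\rme^{-1/(2\tau^2|u-v|^2)} .
\end{equation}
The first bound holds because $\ps z{u+v}\ge2\tau$ on the intersection of the two half-spaces and $p_\tau\rme^{\tau^2/2}$ is decreasing. The second holds because $\ps z{v-u}\ge1/\tau$ on the set in question.

Put $\tau_0=C_0\sqrt\ell$ with $C_0$ large, $\varrho=1/(4\tau_0^2)$ and $\tau_1=\tau_0/\varrho$. Let $W_0,\dots,W_m$ be independent white noises on $L^2(\Gamma)$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to one on $[1/2,2]$ and supported in $[1/4,4]$. With $u=\theta/|\theta|$, define
\[
S_0(\theta)=\vartheta(|\theta|/\sqrt d)\bigl(W_0(\varphi_u^{\tau_0})\pm\alpha\bigr),\qquad
S_j(\theta)=\vartheta(|\theta|/\sqrt d)\,W_j(\varphi_u^{\tau_1}),\quad1\le j\le m .
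\]
Conditionally on $\mathcal C_\tau(u)$, a unit linear form in $z$ has $L^6$-norm at most $C\tau$. By the chain rule, the map $x\mapsto\vartheta(|x|)\varphi^\tau_{x/|x|}\in L^2(\Gamma)$ therefore has directional derivatives of order at most three bounded by $C\tau^6$. So its white noise integral and the directional derivatives of order at most two are Gaussian processes on bounded subsets of $\rset^{3d}$, and they are $C\tau^6$-Lipschitz in $L^2$. Apply the Sudakov--Fernique inequality and Gaussian concentration, and put $P=C\tau_1^6$. With probability at least $1-Cm\rme^{-d}$,
\begin{equation}\label{eq:reg}
|S|\le P\sqrt d,\qquad|\nabla S|\le P,\qquad\|\nabla^2S\|\le P/\sqrt d
\end{equation}
everywhere, for each of the fields $S_0,\dots,S_m$ and $m^{-1/2}\sum_{j\ge1}S_j$. Choose
\[
m=\Bigl\lfloor\frac{c_0^2\min\{K,\kappa\sqrt d,d\}}{\tau_0^2P^2}\Bigr\rfloor,\qquad H_j=\tau_0S_j,\qquad f=\frac cP\,\chi\Bigl(\min_{j\ge1}S_j\Bigr)\tanh S_0 ,
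\]
with $c_0$ small. If $m=0$, Statement 3 follows from Statement 2. Otherwise, on \eqref{eq:reg}, condition \eqref{eq:adm} holds and $f$ is admissible.

\emph{2. The value of $\pi(f)$.} On \eqref{eq:reg} we have $|\sum_jH_j|\le c_0d$, hence $\pi\le\rme^{2c_0d}\Gamma$. So, except with probability $C\rme^{-cd}$, two independent draws $\theta,\theta'$ from $\pi$ lie where $\vartheta=1$ and have directions at distance at least one. Let $k\ge0$ be the covariance function of any of the fields $S_j$. By \eqref{eq:caps} and $d\ge C\ell$,
\begin{equation}\label{eq:overlap}
\E\iint\bigl(|1-k(\theta,\theta)|+k(\theta,\theta')\bigr)\,\pi(\rmd\theta)\pi(\rmd\theta')\le\rme^{-10\ell}.
\end{equation}
For $j\ge1$ and a bounded $F$ with bounded derivative, Gaussian integration by parts in $W_j$ gives
\[
\E\,\pi\bigl(S_jF(S_j)\bigr)=\E\iint\Bigl[k(\theta,\theta)F'(S_j(\theta))+\tau_0\bigl(k(\theta,\theta)-k(\theta,\theta')\bigr)F(S_j(\theta))\Bigr]\pi(\rmd\theta)\pi(\rmd\theta').
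\]
Let $\psi(s)=1-\chi(s-1)$, and let $F$ solve Stein's equation $F'(s)-(s-\tau_0)F(s)=\psi(s)-\E\psi(Z+\tau_0)$, where $Z\sim\mathcal N(0,1)$. One can take $|F|,|F'|\le2$; see \cite[Lemma~2.4]{CGS}. Then \eqref{eq:overlap} yields
\[
\E\,\pi(S_j<1)\le\Pb(Z+\tau_0<2)+C\tau_0\rme^{-10\ell}\le10^{-3}/m .
\]
Hence, with probability at least $0.99$, the set where $\vartheta=1$ and $\min_{j\ge1}S_j\ge1$ has $\pi$-measure at least $1/2$.

The measure $\pi$ does not depend on $W_0$. On the preceding event, the mean of $\pm\pi(f)$ over $W_0$ is at least $c\alpha/P$. Its variance over $W_0$ is at most $P^{-2}\iint k\,\rmd\pi\,\rmd\pi$, with $k$ the covariance of $S_0$, because $0\le\tanh'\le1$. By \eqref{eq:overlap} and Chebyshev's inequality, the choice $\alpha=CP\eps$ gives $\pm\pi(f)>\eps$ with the required probability.

\emph{3. Few regions are found.} We ignore queries at which $\vartheta=0$ and queries to unassigned components, and we strengthen the oracle as follows. A query to a component of group $j$ has \emph{label} $j$. A query to $f$ has as its label the first $j\ge1$ that minimizes $S_j(\theta)$. Every query returns its label $j$ and the pair $(S_j(\theta),\nabla S_j(\theta))$. A query to $f$ with $S_j(\theta)>0$ is called \emph{open}, and it also returns $S_0(\theta)$. These answers determine the original ones.

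Let $t=\lceil C\ell n/m\rceil$. We claim that, with probability at least $0.99$, the directions of the open queries do not include $t$ points at mutual distances greater than $2\varrho$.

Suppose that they do. The balls of radius $\varrho$ around these points are disjoint, so at least $t/2$ of them contain the directions of at most $m/2$ queries. Condition on $W_0$. Fix in advance a sequence of labels for the queries to $f$, and a set $\mathcal T$ of $\lceil t/2\rceil$ query times. There are at most $(2m)^n$ choices. Run the algorithm with these labels forced. At each time in $\mathcal T$, before the answer is given, an observer also records $W_j(\varphi_u^{\tau_1})$ for every $j\ge1$, where $u$ is the current direction.

In this experiment all the information consists of adaptively chosen linear functionals of the $W_j$, at most $n(d+2)$ for each $j$. Those obtained at a direction $v$ are supported in $\mathcal C_{\tau_1}(v)$. Let $\Pi_j$ project onto the span of the functionals of $W_j$ recorded so far. Successive orthonormalization turns their values into independent standard Gaussian variables. Hence $\|\Pi_jW_j\|^2\le Cnd\ell$ for all $j$ and all times, except with probability $10^{-3}(2m)^{-n}$.

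At a time in $\mathcal T$, call $j$ \emph{fresh} if all directions previously recorded for $W_j$ are farther than $\varrho$ from $u$. For fresh $j$, \eqref{eq:caps} gives $\|\Pi_j\varphi_u^{\tau_1}\|^2\le Cn\rme^{-\tau_0^2/8}$. Given the past, the variables $W_j(\varphi_u^{\tau_1})$ with $j$ fresh are therefore independent Gaussians with variance at least $1/2$. Their means are at most $1/10$ as long as the bound on $\|\Pi_jW_j\|$ holds. Each is positive with probability at most $2/3$.

If the claim fails, then for the true labels and some $\mathcal T$, at least $m/2$ indices are fresh at each time in $\mathcal T$, and all the corresponding variables are positive. This has probability at most $(2m)^n(2/3)^{mt/4}+10^{-3}\le0.01$.

\emph{4. Each region carries little information.} Stop the algorithm just before an open query would violate the claim. The two stopped transcripts still differ by at least $0.38$ in total variation. Their open directions $u_1,u_2,\dots$ are covered by fewer than $t$ balls of radius $2\varrho$ centered at unit vectors. By \eqref{eq:caps}, the set $\mathcal A=\bigcup_k\mathcal C_{\tau_0}(u_k)$ satisfies
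\[
\Gamma(\mathcal A)\le t\,p_{\tau_0-1/\tau_0}+n\rme^{-2\tau_0^2}\le Ct\,p_{\tau_0}.
\]
Thus $g=\mathbf 1_{\mathcal A}/\int\varphi_u^{\tau_0}\rmd\Gamma$ has $\|g\|_{L^2(\Gamma)}^2\le Ct$ and $\ps g{\varphi^{\tau_0}_{u_k}}=1$ for every $k$.

Condition on $W_1,\dots,W_m$. The sign enters only through the observations $W_0(\varphi_{u_k}^{\tau_0})\pm\alpha$. Let $(e_k)$ be the successive orthonormalization of $(\varphi^{\tau_0}_{u_k})$. The $k$-th standardized innovation has law $\mathcal N(\pm\alpha\ps g{e_k},1)$, and $\ps g{e_k}$ depends only on $u_1,\dots,u_k$. By the chain rule and Bessel's inequality, the divergence between the stopped transcripts is at most
\[
2\alpha^2\,\E\sum\nolimits_k\ps g{e_k}^2\le Ct\alpha^2 .
\]
Pinsker's inequality gives $t\ge c\alpha^{-2}$. Since $\alpha$ is small, $n\ge cm/(\ell\alpha^2)$, which is Statement 3.

\medskip\noindent\emph{Conclusion.} If $\kappa\le\sqrt d$, combine Statements 1 and 3. If $\kappa>\sqrt d$, combine Statements 1 and 2. Finally, a sampler with $n$ component queries yields an estimator with $n+N$ queries, as in Corollary~\ref{cor:upper}. Statements 1 and 2 use a known integrand, so they bound $n$ itself. In particular $N\le C\ell^Cn$, and the bound of Statement 3 on $n+N$ passes to $n$. \qed

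\begin{thebibliography}{99}\small
\bibitem{AKW} S. Ahn, A. Korattikara, and M. Welling, \emph{Bayesian posterior sampling via stochastic gradient Fisher scoring}, ICML, 2012.
\bibitem{Baker} J. Baker, P. Fearnhead, E. B. Fox, and C. Nemeth, \emph{Control variates for stochastic gradient MCMC}, Stat. Comput., 29 (2019).
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BIMNS} D. Belomestny, L. Iosipoi, E. Moulines, A. Naumov, and S. Samsonov, \emph{Variance reduction for dependent sequences with applications to stochastic gradient MCMC}, SIAM/ASA J. Uncertain. Quantif., 9 (2021); arXiv:2008.06858.
\bibitem{Brosse} N. Brosse, A. Durmus, and E. Moulines, \emph{The promises and pitfalls of stochastic gradient Langevin dynamics}, NeurIPS, 2018.
\bibitem{CB} T. Campbell and T. Broderick, \emph{Automated scalable Bayesian inference via Hilbert coresets}, J. Mach. Learn. Res., 20 (2019).
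\bibitem{CBL} N. S. Chatterji, P. L. Bartlett, and P. M. Long, \emph{Oracle lower bounds for stochastic gradient sampling algorithms}, Bernoulli, 28 (2022).
\bibitem{Chatterji} N. S. Chatterji, N. Flammarion, Y.-A. Ma, P. L. Bartlett, and M. I. Jordan, \emph{On the theory of variance reduction for stochastic gradient Monte Carlo}, ICML, 2018.
\bibitem{CCDR} F. Chen, S. Chewi, C. Daskalakis, and A. Rakhlin, \emph{High-accuracy log-concave sampling with stochastic queries}, arXiv:2602.14342, 2026.
\bibitem{CGS} L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.
\bibitem{DNR} A. Das, D. Nagaraj, and A. Raj, \emph{Utilising the CLT structure in stochastic gradient based sampling: improved analysis and faster algorithms}, COLT, 2023.
\bibitem{Dubey} K. A. Dubey, S. J. Reddi, S. A. Williamson, B. P\'oczos, A. J. Smola, and E. P. Xing, \emph{Variance reduction in stochastic gradient Langevin dynamics}, NeurIPS, 2016.
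\bibitem{Guo} W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, and Y. Chen, \emph{Subpolynomial-query proximal sampling beyond log-concavity}, arXiv:2611.03442, 2026.
\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J., 71 (1993).
\bibitem{JPS} J. E. Johndrow, N. S. Pillai, and A. Smith, \emph{No free lunch for approximate MCMC}, arXiv:2010.12514, 2020.
\bibitem{LST} Y. T. Lee, R. Shen, and K. Tian, \emph{Structured logconcave sampling with a restricted Gaussian oracle}, COLT, 2021.
\bibitem{Nagapetyan} T. Nagapetyan, A. B. Duncan, L. Hasenclever, S. J. Vollmer, L. Szpruch, and K. Zygalakis, \emph{The true cost of stochastic gradient Langevin dynamics}, arXiv:1706.02692, 2017.
\bibitem{OpenAI} OpenAI, \emph{Subpolynomial query complexity for well-conditioned log-concave sampling}, preprint, github.com/openai/math, 2026.
\bibitem{OW} W. Ou and X. Wang, \emph{Tight sampling complexity with stochastic gradient oracles in fixed dimensions}, arXiv:2609.12590, 2026.
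\bibitem{Pisier} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Quiroz} M. Quiroz, R. Kohn, M. Villani, and M.-N. Tran, \emph{Speeding up MCMC by efficient data subsampling}, J. Amer. Statist. Assoc., 114 (2019).
\bibitem{Tropp} J. A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn., 8 (2015).
\bibitem{WT} M. Welling and Y. W. Teh, \emph{Bayesian learning via stochastic gradient Langevin dynamics}, ICML, 2011.
\bibitem{ZDS} R. Zhang and C. De Sa, \emph{Poisson-minibatching for Gibbs sampling with convergence rate guarantees}, NeurIPS, 2019.
\bibitem{ZXG} D. Zhou, P. Xu, and Q. Gu, \emph{Stochastic nested variance reduction for nonconvex optimization}, NeurIPS, 2018.
\end{thebibliography}

\end{document}
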